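\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\py}{\partial_y}
\newcommand{\px}{\partial_x}
\newcommand{\nin}{n_{\rm in}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A sharp criterion for suppression of blow-up]{A sharp criterion for the suppression of blow-up by Couette flow in volume-filling chemotaxis-fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic-elliptic Keller-Segel-Navier-Stokes system with diffusivity $\phi(n)$ and sensitivity $\psi(n)$ near the Couette flow $(Ay,0)$ in $\T\times\R$. For $\phi=1$ and $\psi=n(n+1)$, Wang, Wang and Zhang obtained global solutions for large $A$ when the cell mass is less than $2\pi/\sqrt3$. We show that no condition on the mass is needed. More generally, a strong Couette flow gives global, bounded and decaying solutions for all data if
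\[
\int_1^\infty\frac{1+s^2\phi(s)}{s\psi(s)}\,ds=\infty .
\]
If the integral converges and $\psi$ is monotone near infinity, then there are data of every mass which blow up in finite time for every $A$. In particular, for $\phi=1$ and $\psi=n(n+1)^\alpha$, blow-up can be suppressed for all data if and only if $\alpha\le1$. For arbitrary $\phi$ and $\psi$, we also characterize the data whose solutions stay bounded uniformly for large $A$.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Keller-Segel; Chemotaxis-fluid model; Couette flow; Arbitrary mass; Averaging; Blow-up}

\section{Introduction}

This paper concerns the chemotaxis-fluid system
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_tn+u\cdot\nabla n=\nabla\cdot(\phi(n)\nabla n)-\nabla\cdot(\psi(n)\nabla c),\\
\Delta c+n-c=0,\\
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u+ne_2,\quad \nabla\cdot u=0
\end{array}
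\right.
\end{equation}
in $\T\times\R$, where $\T=\R/2\pi\mathbb Z$. The unknowns are the cell density $n$, the chemical concentration $c$, the velocity $u$ and the pressure $P$. Our standing assumption is
\begin{equation}\label{standing}
\phi,\psi\in C^2([0,\infty)),\quad \phi>0\ \text{on }[0,\infty),\quad \psi(0)=0,\quad \psi>0\ \text{on }(0,\infty).
\end{equation}
In the volume-filling models of Painter and Hillen \cite{PH}, both coefficients come from a single function $Q$:
\begin{equation}\label{PH}
\phi(n)=Q(n)-nQ'(n),\qquad \psi(n)=nQ(n).
\end{equation}

Without the fluid, \eqref{model} is a quasilinear version of the system of Patlak \cite{Pat} and Keller-Segel \cite{KS}. For $\phi=1$ and $\psi=n$, solutions in the plane are global exactly when their mass is at most $8\pi$; see Wei \cite{Wei}. If $\psi/\phi$ grows like a power larger than one, the two-dimensional problem is supercritical, and unbounded solutions can occur at every mass. We refer to Winkler \cite{Win} and Winkler-Djie \cite{WD} for results of this kind in balls. This leads to the following question.

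\smallskip
{\it For which $\phi$ and $\psi$, and for which masses, does a strong shear flow prevent blow-up?}
\smallskip

{\bf 2D case.} For $\phi=1$ and $\psi=n$, blow-up was suppressed at every mass by Kiselev-Xu \cite{KX} with mixing flows, by Bedrossian-He \cite{BH} with shear flows, and by Zeng-Zhang-Zi \cite{ZZZ} for the coupled system \eqref{model} near Couette flow. Wang-Wang-Zhang \cite{WWZ} treated the supercritical case $Q(n)=n+1$, that is $\phi=1$ and $\psi=n(n+1)$, for masses $M<2\pi/\sqrt3$. They asked whether this bound is sharp, and whether suppression is possible for $\psi=n(n+1)^\alpha$ with $\alpha>1$. Chen-Wang-Yang-Zhang \cite{CWYZ} allowed arbitrary mass for the same coefficients in $\R^2$, where there is no separate zero mode, and left the threshold in $\T\times\R$ open. Recently L.~Wang \cite{LW} allowed arbitrary mass in $\T\times\R$ for $Q(n)=(1+n)^\alpha$ with $0<\alpha<1$ and $H^3$ data. As explained there, that argument does not reach $\alpha=1$.

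{\bf 3D case.} Here the average of the density along the flow is two-dimensional, and mass conditions appear already for $\psi=n$; see \cite{BH,CWW,CWWW}.

{\bf 1D case.} In our setting the average is one-dimensional, and the critical growth is $\psi/\phi\sim n^2$. For the fluid-free problem on a bounded interval with $\phi=(1+n)^{m-1}$ and $\psi=n(1+n)^m$, there is no critical mass when $m=0$, by Cie\'slak-Fujie \cite{CF}, and when $m>0$ or $m\le-1$, by Cao-Fuest \cite{CaoF}. The case $m=1$ is the one-dimensional counterpart of the model in \cite{WWZ}.

To state our results, we write $u=(Ay,0)+v$ with $A\ge0$ and put $D_t=\partial_t+Ay\px$. Time is not rescaled. Then \eqref{model} reads
\begin{equation}\label{main}
\left\{
\begin{array}{l}
D_tn+v\cdot\nabla n=\nabla\cdot\big(\phi(n)\nabla n-\psi(n)\nabla c\big),\quad c=(1-\Delta)^{-1}n,\\
D_tv+Av_2e_1+v\cdot\nabla v-\Delta v+\nabla P=ne_2,\quad\nabla\cdot v=0,\\
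(n,v)|_{t=0}=(\nin,\vin).
\end{array}
\right.
\end{equation}
The data are called \emph{admissible} if
\[
0\le \nin\in L^1\cap L^\infty(\T\times\R),\quad M:=\|\nin\|_{L^1}>0,\quad \vin\in H^1(\T\times\R),\quad\nabla\cdot \vin=0 .
\]
A \emph{solution} on $[0,T]$ is a distributional solution such that
\[
0\le n\in C([0,T];L^2)\cap L^2H^1\cap L^\infty L^\infty,\quad v\in C([0,T];H^1)\cap L^2H^2,\quad \nabla P\in L^2L^2 .
\]
Admissible data have a unique maximal solution (Proposition \ref{p:local}), whose lifespan we denote by $T_A$. Our main result is the following.

\begin{theorem}\label{t:main}
Assume that
\begin{equation}\label{H}
\int_1^\infty\Big(\frac{s\phi(s)}{\psi(s)}+\frac1{s\psi(s)}\Big)ds=\infty .
\end{equation}
For all admissible data there are constants $A_1$ and $C$, depending only on $\phi$, $\psi$, $M$, $\|\nin\|_{L^\infty}$ and $\|\vin\|_{H^1}$, such that for $A\ge A_1$ the solution of \eqref{main} is global and
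\begin{equation}\label{bounds}
\|n(t)\|_{L^\infty}+(1+t)^{\frac14}\|n(t)\|_{L^2}+\|v(t)\|_{H^1}\le C\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
For $\phi=1$ and $\psi=n(n+1)$ we have $s\phi/\psi=1/(1+s)$, so \eqref{H} holds. Hence the condition $M<2\pi/\sqrt3$ in \cite{WWZ} can be deleted, and this model has no critical mass. The coefficients of \cite{ZZZ} and \cite{LW} also satisfy \eqref{H}.
\end{remark}

When \eqref{H} fails, the outcome depends on the data. It is decided by the \emph{averaged problem} on $\R$,
\begin{equation}\label{avg}
\left\{
\begin{array}{l}
\partial_t\rho=\py\big(\phi(\rho)\py\rho-\psi(\rho)\py\gamma\big),\quad \gamma=(1-\py^2)^{-1}\rho,\\[2pt]
\rho|_{t=0}=n_{{\rm in},0}:=\frac1{2\pi}\int_\T \nin\,dx .
\end{array}
\right.
\end{equation}
We denote the lifespan of its maximal solution by $T_*$.

\begin{theorem}\label{t:data}
Let $\phi,\psi$ satisfy \eqref{standing}, and let the data be admissible.
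\begin{enumerate}
\item[(i)] If $T_*=\infty$, then there are $A_1$ and $C$, depending on $\phi$, $\psi$ and the data, such that $T_A=\infty$ and \eqref{bounds} holds for all $A\ge A_1$. This applies whenever
\begin{equation}\label{explicit}
M^2<32\pi^2\int_{\|n_{{\rm in},0}\|_{L^\infty}}^\infty\frac{s\phi(s)}{\psi(s)}\,ds .
\end{equation}
\item[(ii)] If $T_*<\infty$, then $\sup_{t<\min\{T_A,T_*\}}\|n(t)\|_{L^\infty}\to\infty$ as $A\to\infty$.
\end{enumerate}
\end{theorem}

The next theorem shows that \eqref{H} is sharp.

\begin{theorem}\label{t:blow}
Assume that \eqref{H} fails and $\psi$ is monotone near infinity, or more generally that
\begin{equation}\label{B}
\int_1^\infty\Big(\frac{s\phi(s)}{\psi(s)}+\frac{R(s)}{s^2}\Big)ds<\infty,\qquad\text{where }R(s)=\max_{1\le p\le s}\frac p{\psi(p)} .
\end{equation}
For every $M>0$ there is $d>0$ with the following property. If admissible data have mass $M$ and $n_{{\rm in},0}$ is even, nonincreasing on $(0,\infty)$ and supported in $[-d,d]$, then $T_*<\infty$. If moreover $\nin=n_{{\rm in},0}$ and $\vin=0$, then the solution of \eqref{main} blows up at time $T_*$ for every $A\ge0$.
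\end{theorem}

Let us say that \emph{suppression holds} if, for all admissible data, $T_A=\infty$ for all large $A$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For $\phi=(1+n)^\beta$ and $\psi=n(1+n)^\alpha$ with $\alpha,\beta\in\R$, suppression holds if and only if $\alpha\le\max\{1+\beta,-1\}$.
\item[(ii)] For coefficients of the form \eqref{PH} satisfying \eqref{standing}, suppression holds if and only if $\int_1^\infty\big(1-sQ'(s)/Q(s)\big)ds=\infty$.
\end{enumerate}
In both families, when suppression fails, it fails at every mass.
\end{corollary}

\begin{remark}
With $\beta=0$, part (i) answers the second question of \cite{WWZ}: for $\alpha>1$, no smallness of the mass alone gives suppression. What remains true, by \eqref{explicit}, is suppression for data with
\[
M^2\big(1+\|n_{{\rm in},0}\|_{L^\infty}\big)^{\alpha-1}<\frac{32\pi^2}{\alpha-1}.
\]
The criterion also separates borderline cases. For $\phi=1$ and $\psi=n(n+1)\log^\theta(e+n)$, suppression holds exactly for $\theta\le1$. It holds for $Q=1+n$ and fails for $Q=\sqrt{1+n^2}$.
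\end{remark}

\begin{remark}
In Theorem \ref{t:blow}, the failure of \eqref{H} alone would not suffice; see Remark \ref{r:dips}. For data depending on $x$, Theorem \ref{t:data}(ii) excludes bounds that are uniform in $A$, but it does not assert blow-up at a fixed $A$. We do not optimize $A_1$.
\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item The zero and non-zero modes of $f$ are $f_0=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=f-f_0$. We have $\|f_{\neq}\|_{L^2}\le\|\px f\|_{L^2}$. The unitary Fourier transform of $f$ is $\hat f(k,\xi)$, $(k,\xi)\in\mathbb Z\times\R$.
\item $L^qX$ stands for $L^q(0,T;X)$, where $[0,T]$ is the interval under consideration.
\item We set $\mu=\frac M{2\pi}$, which is the mass of $\rho$, and
\[
\Phi(s)=\int_0^s\phi(\sigma)\,d\sigma,\qquad \mathcal T(L,K)=\int_L^K\frac{ds}{s\psi(s)}\quad(0<L<K<\infty).
\]
\item Constants may depend on $\phi$ and $\psi$. Outside the Appendix they are independent of $A$. When the densities take values in $[0,K]$, we write $\phi_*=\min_{[0,K]}\phi$.
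\end{itemize}

Section \ref{s:key} reduces Theorems \ref{t:main} and \ref{t:data} to five propositions. Section \ref{s:apriori} contains the basic estimates. The propositions on the full system are proved in Section \ref{s:2D}, and those on the averaged problem in Section \ref{s:1D}. Theorem \ref{t:blow} and Corollary \ref{cor} are proved in Section \ref{s:blow}. The Appendix treats local well-posedness.

\section{Key ideas and proof of Theorems \ref{t:main} and \ref{t:data}}\label{s:key}

The mass condition in \cite{WWZ} comes from an $L^2$ estimate of $n_0$ by the Gagliardo-Nirenberg inequality. Instead, we compare $n$ with $\rho$ on a finite time interval and bound $\rho$ by a maximum principle. A finite interval is enough, because every global solution of \eqref{avg} eventually becomes small, whatever its mass, and small densities stay small for every $A$. The view that shear lowers the dimension is due to \cite{BH}. The idea of letting the flow drive the solution to a safe regime appears in \cite{KX}.

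\begin{proposition}\label{p:local}
For admissible data and $A\ge0$, system \eqref{main} has a unique maximal solution, and $\|n(t)\|_{L^1}=M$ on $[0,T_A)$. If $t_0<T_A$ and $\|n(t_0)\|_{L^\infty}\le L<K$, then
\[
T_A>t_0+\mathcal T(L,K)\qquad\text{and}\qquad n\le K\ \text{ on }[t_0,t_0+\mathcal T(L,K)].
\]
In particular, if $T_A<\infty$, then $\|n(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_A$.
\end{proposition}

\begin{remark}\label{r:1D}
Suppose that $\nin=n_{{\rm in},0}$ and $\vin=0$. By uniqueness and translation invariance, the solution does not depend on $x$. Then $v_2=0$, and $v_1$ solves the heat equation, so $v=0$ and $n$ solves \eqref{avg}. Conversely, a solution of \eqref{avg} gives the solution $(\rho,0)$ of \eqref{main} for every $A$, with $\py P=\rho$. Thus Proposition \ref{p:local} also applies to \eqref{avg}.
\end{remark}

The next two propositions concern the full system.

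\begin{proposition}\label{p:avg}
Let $0<T<T_*$, and suppose that $\nin\le K$ and that $\rho\le K$ on $[0,T]$. There are $A_2$ and $C$, depending only on $K$, $T$, $M$ and $\|\vin\|_{H^1}$, such that for $A\ge A_2$ we have $T_A>T$ and, on $[0,T]$,
\[
n\le K+2,\qquad \|\nabla n\|_{L^2L^2}\le C,\qquad \|n-\rho\|_{L^2L^2}\le CA^{-\frac13}.
\]
\end{proposition}

\begin{proposition}\label{p:small}
There are $\eta>0$ and $C$, depending only on $M$, such that the following holds for every $A\ge0$. If $\|n(t_0)\|_{L^\infty}\le\eta$ for some $t_0<T_A$, then $T_A=\infty$ and, for $t\ge t_0$,
\[
\|n(t)\|_{L^\infty}\le1,\qquad \|n(t)\|_{L^2}\le C(1+t-t_0)^{-\frac14},\qquad\int_{t_0}^t\|\nabla n\|_{L^2}^2\,ds\le C .
\]
\end{proposition}

The last two concern the averaged problem.

\begin{proposition}\label{p:bound}
Suppose that $\|n_{{\rm in},0}\|_{L^\infty}\le L<K<\infty$ and $\int_L^K\frac{s\phi(s)}{\psi(s)}ds=\frac{\mu^2}8$. Then $T_*=\infty$ and $\rho\le K$.
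\end{proposition}

\begin{proposition}\label{p:spread}
Let $\|n_{{\rm in},0}\|_{L^\infty}\le L$ and $\eta>0$. There is $T_0=T_0(M,L,\eta)$ such that, if $T_*>T_0$, then $\|\rho(t_1)\|_{L^\infty}\le\eta$ for some $t_1\in[0,T_0]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:data}]
(i) Let $L=\|\nin\|_{L^\infty}$ and take $\eta$ from Proposition \ref{p:small}. Put
\[
\tau=\mathcal T(\eta/4,\eta/2),\qquad T=T_0(M,L,\eta/4)+\tau,
\]
and let $K\ge L$ be an upper bound for $\rho$ on $[0,T]$. By Propositions \ref{p:spread} and \ref{p:local}, we have $\rho\le\eta/2$ on some interval $[t_1,t_1+\tau]\subset[0,T]$. For $A\ge A_2$, Proposition \ref{p:avg} gives $n\le K+2$ on $[0,T]$ and
\[
\int_{t_1}^{t_1+\tau}\|(n-\eta/2)_+\|_{L^2}^2\,dt\le\|n-\rho\|_{L^2L^2}^2\le CA^{-\frac23}.
\]
By Lemma \ref{l:DG} below, there is $A_1\ge A_2$ such that $\|n(t_1+\tau)\|_{L^\infty}\le\eta$ for $A\ge A_1$. Now Proposition \ref{p:small} yields $T_A=\infty$, the bounds for $n$ in \eqref{bounds}, and $\int_0^\infty\|\nabla n\|_{L^2}^2dt\le C$. The bound for $v$ follows from Lemma \ref{l:v} below. Note that $A_1$ and $C$ depend only on $M$, $L$, $K$ and $\|\vin\|_{H^1}$.

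Since $\mu^2/8=M^2/(32\pi^2)$, condition \eqref{explicit} implies $T_*=\infty$ by Proposition \ref{p:bound}.

(ii) Suppose that the supremum is at most $B$ along a sequence $A\to\infty$. Proposition \ref{p:avg} then gives $\rho\le B$ on $[0,T]$ for every $T<T_*$. This contradicts $T_*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The time $T$ above depends only on $M$ and $L$. So it suffices to show that $T_*=\infty$ and that $K$ can be chosen in terms of $M$, $L$ and $T$. If $\int_1^\infty s\phi/\psi\,ds=\infty$, this follows from Proposition \ref{p:bound}. Otherwise \eqref{H} gives $\mathcal T(L,K)\to\infty$ as $K\to\infty$, and it follows from Proposition \ref{p:local}.
\end{proof}

\section{A priori estimates}\label{s:apriori}

\subsection{Space-time estimate}
Let $\mathcal W=\{f\in L^2H^1:D_tf\in L^2H^{-1}\}$. The substitution $f(t,x,y)\mapsto f(t,x+Aty,y)$ preserves spatial integrals, turns $D_t$ into $\partial_t$, and maps $\mathcal W$ isomorphically onto $L^2H^1\cap H^1(0,T;H^{-1})$. So the usual properties of the latter space carry over. Namely, $\mathcal W$ embeds continuously in $C([0,T];L^2)$ and compactly in $L^2_{\rm loc}$, and
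\[
\frac d{dt}\int h(f)=\langle D_tf,h'(f)\rangle\qquad\text{if $h'$ is Lipschitz and }h(0)=h'(0)=0 .
\]
This justifies the energy estimates below, in which the transport term $v\cdot\nabla f$ drops out because $\nabla\cdot v=0$.

The same substitution turns a Fourier multiplier $\mathcal M(k,\xi)$ into $\mathcal M(k,\xi-Akt)$. Hence, if $\mathcal M$ is real and smooth in $\xi$, with $\mathcal M$ and $k\partial_\xi\mathcal M$ bounded, then for $f\in\mathcal W$
\begin{equation}\label{mult}
\frac d{dt}\sum_k\int\mathcal M|\hat f|^2d\xi+A\sum_k\int k\partial_\xi\mathcal M\,|\hat f|^2d\xi=2\,{\rm Re}\sum_k\int\mathcal M\,\widehat{D_tf}\,\overline{\hat f}\,d\xi .
\end{equation}
The next lemma uses a bounded multiplier of the type found in \cite{BGM}. A similar one is applied to nonlinear diffusion in \cite{LW}.

\begin{lemma}\label{l:mix}
Let $A>0$, $f\in\mathcal W$ and $D_tf=\nabla\cdot g$ with $g\in L^2L^2$. Then, with an absolute constant $C$,
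\[
A^{\frac23}\|f_{\neq}\|_{L^2L^2}^2\le C\big(\|f_{\neq}(0)\|_{L^2}^2+\|\nabla f_{\neq}\|_{L^2L^2}^2+\|g_{\neq}\|_{L^2L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Take $\mathcal M(0,\xi)=0$ and $\mathcal M(k,\xi)=\frac\pi2+\arctan\frac{\xi}{A^{1/3}k}$ for $k\ne0$. Then $0\le\mathcal M\le\pi$, and for $k\ne0$
\[
Ak\partial_\xi\mathcal M=\frac{A^{2/3}}{1+A^{-2/3}\xi^2/k^2}\ge A^{\frac23}-\xi^2 .
\]
The right side of \eqref{mult} is at most $2\pi\|g_{\neq}\|_{L^2}\|\nabla f_{\neq}\|_{L^2}$. Integration in time gives the claim.
\end{proof}

\subsection{Elliptic estimates}
\begin{lemma}\label{l:ell}
We have $c\ge0$ and
\[
\|\nabla c\|_{L^\infty}\le C\|n\|_{L^\infty},\qquad \|c\|_{H^2}\le C\|n\|_{L^2},\qquad\|\nabla c\|_{L^2}\le\|\nabla n\|_{L^2}.
\]
Moreover, $0\le\gamma\le\mu/2$ and $|\py\gamma|\le\mu/2$.
\end{lemma}

\begin{proof}
The function $c$ is the convolution of the periodic extension of $n$ with the Bessel kernel of $\R^2$, which is positive and belongs to $W^{1,1}$. The $L^2$ bounds follow from Plancherel's theorem. Finally, $\gamma=\frac12e^{-|\cdot|}*\rho$.
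\end{proof}

\subsection{A priori estimate for the velocity}
\begin{lemma}\label{l:v}
If a solution on $[0,T]$ satisfies $\|\vin\|_{H^1}+\|\nabla n\|_{L^2L^2}\le B$, then $\|v\|_{L^\infty H^1}\le C(B+B^2)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Since $v\in L^2$ is divergence free, $v_{2,0}=0$. The vorticity $\omega=\py v_1-\px v_2$ and the mean flow $v_{1,0}$ satisfy
\[
D_t\omega+v\cdot\nabla\omega-\Delta\omega=-\px n_{\neq},\qquad \partial_tv_{1,0}-\py^2v_{1,0}=-\py(v_{1,\neq}v_{2,\neq})_0 .
\]
The first equation gives
\[
\frac d{dt}\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2\le\|n_{\neq}\|_{L^2}^2\le\|\nabla n\|_{L^2}^2 ,
\]
so $\|\omega\|_{L^\infty L^2}+\|\nabla\omega\|_{L^2L^2}\le CB$. We have $\|\nabla v\|_{L^2}=\|\omega\|_{L^2}$ and $\|v_{\neq}\|_{H^1}\le C\|\omega_{\neq}\|_{L^2}$. Thus the second equation gives
\[
\frac d{dt}\|v_{1,0}\|_{L^2}^2\le C\|v_{\neq}\|_{L^4}^4\le C\|\omega_{\neq}\|_{L^2}^4\le C\|\omega\|_{L^2}^2\|\nabla\omega\|_{L^2}^2 ,
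\]
and the time integral of the right side is at most $CB^4$.
\end{proof}

\subsection{A priori estimate for the density}
We use De Giorgi's iteration without spatial cut-offs, as in \cite{CV}, so that the drift plays no role.

\begin{lemma}\label{l:DG}
For $K,\delta,\tau>0$ there is $\eps=\eps(K,\delta,\tau)>0$ with the following property. If $\ell\ge0$, and a solution satisfies $n\le K$ on $[t_*-\tau,t_*]$ and
\[
\int_{t_*-\tau}^{t_*}\|(n-\ell)_+\|_{L^2}^2\,dt\le\eps,
\]
then $\|n(t_*)\|_{L^\infty}\le\ell+\delta$.
\end{lemma}

\begin{proof}
For $j\ge0$ put
\[
w_j=\big(n-\ell-\delta(1-2^{-j})\big)_+,\qquad t_j=t_*-2^{-j}\tau,\qquad U_j=\int_{t_j}^{t_*}\|w_j\|_{L^2}^2\,dt .
\]
Then $w_{j+1}\le w_j$ and $|\{w_{j+1}(t)>0\}|\le4^{j+1}\delta^{-2}\|w_j(t)\|_{L^2}^2$. By Lemma \ref{l:ell}, $|\psi(n)\nabla c|\le CK\max_{[0,K]}\psi$. Testing the density equation with $w_{j+1}$, we obtain
\[
\frac d{dt}\|w_{j+1}\|_{L^2}^2+\phi_*\|\nabla w_{j+1}\|_{L^2}^2\le C|\{w_{j+1}>0\}|\le C4^j\|w_j\|_{L^2}^2 .
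\]
We integrate from a time $s\in(t_j,t_{j+1})$ and average over $s$. This gives
\[
E_j:=\sup_{[t_{j+1},t_*]}\|w_{j+1}\|_{L^2}^2+\int_{t_{j+1}}^{t_*}\|w_{j+1}\|_{H^1}^2\,dt\le C4^jU_j .
\]
By the inequality $\|w\|_{L^4}^4\le C\|w\|_{L^2}^2\|w\|_{H^1}^2$,
\[
U_{j+1}\le\Big(\int_{t_{j+1}}^{t_*}\|w_{j+1}\|_{L^4}^4dt\Big)^{\frac12}\Big(\int_{t_{j+1}}^{t_*}|\{w_{j+1}>0\}|\,dt\Big)^{\frac12}\le CE_j2^jU_j^{\frac12}\le C_18^jU_j^{\frac32},
\]
where $C_1=C_1(K,\delta,\tau)$. With $\eps=(64C_1)^{-2}$, induction gives $U_j\le64^{-j}\eps$. Hence $E_j\to0$, and so $(n(t_*)-\ell-\delta)_+=0$.
\end{proof}

\section{The $L^\infty$ estimate of the density and proof of Propositions \ref{p:avg} and \ref{p:small}}\label{s:2D}

\begin{proof}[Proof of Proposition \ref{p:avg}]
Let $A>0$. Constants in this proof depend only on $K$, $T$, $M$ and $\|\vin\|_{H^1}$. In Steps I and II we work on an interval $[0,T']\subset[0,T]\cap[0,T_A)$ on which $n\le K+2$.

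\textbf{Step I. The non-zero mode.} Testing with $n$ gives
\[
\frac d{dt}\|n\|_{L^2}^2+\phi_*\|\nabla n\|_{L^2}^2\le C\|\nabla c\|_{L^2}^2\le C\|n\|_{L^2}^2\le C(K+2)M .
\]
Thus $\|\nabla n\|_{L^2L^2}\le C$, and $\|v\|_{L^\infty H^1}\le C$ by Lemma \ref{l:v}. Therefore $g=\phi(n)\nabla n-\psi(n)\nabla c-vn$ satisfies $\|g\|_{L^2L^2}\le C$. Since $D_tn=\nabla\cdot g$, Lemma \ref{l:mix} yields
\begin{equation}\label{nonzero}
\|n_{\neq}\|_{L^2L^2}\le CA^{-\frac13}.
\end{equation}

\textbf{Step II. The zero mode.} Averaging in $x$ and using $v_{2,0}=0$, we find
\[
\partial_tn_0=\py^2\big(\Phi(n_0)+F_1\big)-\py\big(\psi(n_0)\py c_0+F_2\big),
\]
where
\[
F_1=\big(\Phi(n)-\Phi(n_0)\big)_0,\qquad F_2=\big((\psi(n)-\psi(n_0))\py c\big)_0+(v_2n_{\neq})_0 .
\]
The functions $\Phi$ and $\psi$ are Lipschitz on $[0,K+2]$. Also $|\nabla c|\le C$ and $\sup_y\|v_2(\cdot,y)\|_{L^2(\T)}\le C\|v\|_{H^1}\le C$. Hence $\|F_1\|_{L^2}+\|F_2\|_{L^2}\le C\|n_{\neq}\|_{L^2}$.

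Let $w=n_0-\rho$ and $\zeta=c_0-\gamma$, so that $\py^2\zeta=\zeta-w$. Testing the equation for $w$ with $\zeta$, we get
\begin{align*}
\frac12\frac d{dt}\|\zeta\|_{H^1(\R)}^2={}&\int_\R\big(\Phi(n_0)-\Phi(\rho)+F_1\big)(\zeta-w)\,dy\\
&+\int_\R\big((\psi(n_0)-\psi(\rho))\py c_0+\psi(\rho)\py\zeta+F_2\big)\py\zeta\,dy\\
\le{}&-\frac{\phi_*}2\|w\|_{L^2(\R)}^2+C\|\zeta\|_{H^1(\R)}^2+C\|n_{\neq}\|_{L^2}^2 .
\end{align*}
Here we used $(\Phi(n_0)-\Phi(\rho))w\ge\phi_*w^2$ and Young's inequality. Since $\zeta(0)=0$, Gronwall's lemma and \eqref{nonzero} give $\|w\|_{L^2L^2}\le CA^{-1/3}$. As $n-\rho=w+n_{\neq}$, it follows that
\begin{equation}\label{close}
\int_0^{T'}\|(n-K)_+\|_{L^2}^2\,dt\le\int_0^{T'}\|n-\rho\|_{L^2}^2\,dt\le C_2A^{-\frac23},
\end{equation}
with $C_2$ independent of $T'$.

\textbf{Step III. Continuation.} Choose an integer $J$ such that $\tau=T/J\le\mathcal T(K+1,K+2)$. Define $A_2$ by $C_2A_2^{-2/3}=\eps(K+2,1,\tau)$, and let $A\ge A_2$. We claim that for $0\le j\le J$,
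\[
T_A>j\tau,\qquad n\le K+2\ \text{ on }[0,j\tau],\qquad n(j\tau)\le K+1 .
\]
This is clear for $j=0$. If it holds for some $j<J$, then Proposition \ref{p:local} gives the first two assertions for $j+1$. So \eqref{close} holds with $T'=(j+1)\tau$, and Lemma \ref{l:DG} with $\ell=K$ gives the third. The case $j=J$, together with Steps I and II, proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Let $\phi_*=\min_{[0,1]}\phi$. Since $\psi(0)=0$, there is $\eta_0\in(0,\frac12]$ such that $\psi\le\phi_*/2$ on $[0,2\eta_0]$. As long as $n\le2\eta_0$, testing with $n$ and using $\|\nabla c\|_{L^2}\le\|\nabla n\|_{L^2}$ gives
\begin{equation}\label{decrease}
\frac d{dt}\|n\|_{L^2}^2+\phi_*\|\nabla n\|_{L^2}^2\le0 .
\end{equation}
Put $\tau=\mathcal T(\eta_0,2\eta_0)$, $t_j=t_0+j\tau$ and
\[
\eta=\min\Big\{\eta_0,\frac{\eps(1,\eta_0,\tau)}{\tau M}\Big\}.
\]
Suppose that $T_A>t_j$, that $n\le2\eta_0$ on $[t_0,t_j]$ and that $n(t_j)\le\eta_0$, as is the case for $j=0$. By Proposition \ref{p:local}, $T_A>t_{j+1}$ and $n\le2\eta_0$ on $[t_0,t_{j+1}]$. On this interval, \eqref{decrease} gives $\|n\|_{L^2}^2\le\|n(t_0)\|_{L^2}^2\le\eta M$. So $n(t_{j+1})\le\eta_0$ by Lemma \ref{l:DG} with $\ell=0$. By induction $T_A=\infty$, and both $n\le1$ and \eqref{decrease} hold for all $t\ge t_0$. The bound for $\nabla n$ follows.

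Finally, Nash's inequality for $n_0$ and Poincar\'e's inequality for $n_{\neq}$ give
\[
\|n\|_{L^2}^2\le CM^{\frac43}\|\nabla n\|_{L^2}^{\frac23}+\|\nabla n\|_{L^2}^2 .
\]
Since also $\|n\|_{L^2}^2\le M$, we have $\|n\|_{L^2}^6\le C(M)\|\nabla n\|_{L^2}^2$. Inserting this into \eqref{decrease} yields the decay rate.
\end{proof}

\section{The averaged problem and proof of Propositions \ref{p:bound} and \ref{p:spread}}\label{s:1D}

Let $m(t,y)=\int_{-\infty}^y\rho(t,z)\,dz$ and $T<T_*$. The function $\rho\in C([0,T];L^2)$ is nonnegative and has constant mass, so $\rho\in C([0,T];L^1)$ by Scheff\'e's lemma. Hence $m$ is continuous on $[0,T]\times[-\infty,\infty]$. The flux in \eqref{avg} lies in $L^2L^2$, so integration in $y$ gives
\begin{equation}\label{mass}
\partial_tm=\phi(\py m)\py^2m-\psi(\py m)\py\gamma .
\end{equation}

This equation holds classically for $t>0$. Indeed, \eqref{avg} is a linear equation for $\rho$ in divergence form, with $\phi(\rho)$ bounded above and below and $\psi(\rho)\py\gamma$ bounded. By the De Giorgi-Nash theorem, $\rho$ is H\"older continuous on $[t_0,T]\times\R$ for each $t_0>0$. So are $\phi(\rho)$ and $\psi(\rho)\py\gamma$. Interior Schauder regularity for \eqref{mass} then shows that $\partial_tm$ and $\py^2m$ are continuous. For both results see \cite[Chapters III and IV]{LSU}.

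The mass function is also the main tool of \cite{CaoF} in the parabolic-elliptic case. A bound for $\rho$ is a gradient bound for \eqref{mass}, and $\int^\infty s\phi/\psi\,ds=\infty$ is the Bernstein-Nagumo condition for this equation. We use Kruzhkov's method of doubling the space variable \cite{Kru}; see also \cite{AC}.

\begin{proof}[Proof of Proposition \ref{p:bound}]
Define the $C^1$ function $q:[0,\mu]\to[L,K]$ by
\[
\int_{q(\sigma)}^K\frac{s\phi(s)}{\psi(s)}\,ds=\frac{\sigma^2}8 .
\]
Let $\Omega$ solve $\Omega'=q(\Omega)$, $\Omega(0)=0$, up to the point $r_0$ where $\Omega(r_0)=\mu$. Then
\begin{equation}\label{Omega}
4\phi(\Omega')\Omega''+\psi(\Omega')\Omega=0,\qquad \Omega'\ge L,\qquad\Omega'(0)=K .
\end{equation}
Fix $T<T_*$ and $\lambda>\max_{[L,K]}\psi$, and consider
\[
Z(t,y,r)=m(t,y+r)-m(t,y)-\Omega(r)\qquad\text{on }[0,T]\times[-\infty,\infty]\times[0,r_0].
\]
We have $Z\le0$ when $t=0$, when $y=\pm\infty$, and when $r\in\{0,r_0\}$. Suppose that $e^{-\lambda t}Z$ has a positive maximum. It is attained at a point with $t>0$, $y\in\R$ and $0<r<r_0$. At this point $\partial_tZ\ge\lambda Z$, and $\py Z=\partial_rZ=0$ gives
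\[
\rho(t,y)=\rho(t,y+r)=\Omega'(r)=:p\in[L,K].
\]
The second derivative of $s\mapsto Z(t,y-s,r+2s)$ at $s=0$ is nonpositive, that is,
\[
\py\rho(t,y+r)-\py\rho(t,y)\le4\Omega''(r).
\]
Moreover, since $\gamma\ge0$,
\[
\py\gamma(t,y)-\py\gamma(t,y+r)=\int_y^{y+r}(\rho-\gamma)\,dz\le Z+\Omega(r).
\]
By \eqref{mass} and \eqref{Omega},
\[
\lambda Z\le\partial_tZ\le4\phi(p)\Omega''(r)+\psi(p)\big(Z+\Omega(r)\big)=\psi(p)Z,
\]
which contradicts the choice of $\lambda$. Hence $Z\le0$. Dividing by $r$ and letting $r\to0$, we get $\rho\le K$ on $[0,T]$. Proposition \ref{p:local} then gives $T_*=\infty$.
\end{proof}

For $\phi=1$ and $\psi=n(n+1)$, this bound reads $1+\rho\le(1+\|n_{{\rm in},0}\|_{L^\infty})e^{M^2/(32\pi^2)}$.

The usual free energy of \eqref{avg} is not bounded below on $\R$. In the next proof we cut it off at low densities.

\begin{proof}[Proof of Proposition \ref{p:spread}]
Write $J=\phi(\rho)\py\rho-\psi(\rho)\py\gamma$. Since $\psi(s)\le Cs$ near $0$, there is $\eta_1\in(0,\eta)$ with $\int_{\eta_1}^\eta\phi/\psi\,ds=1+\mu/2$. Set
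\[
\delta=\frac{\eta_1}{2\mu}\min_{[\eta_1,\eta]}\psi ,
\]
and choose $\eta_2\in(0,\eta_1)$ such that $\mu\Phi(\eta_2)\le\delta$.

\textbf{Step I. A lower bound for the dissipation.} Suppose that $\rho(t)\in H^1(\R)$ and $\|\rho(t)\|_{L^\infty}>\eta$. Then there is an interval $I=[y_1,y_2]$ on which $\eta_1\le\rho\le\eta$, with $\rho(y_1)=\eta_1$ and $\rho(y_2)=\eta$. We have $|I|\le\mu/\eta_1$, and by Lemma \ref{l:ell},
\[
\int_I\frac J{\psi(\rho)}\,dy=\int_{\eta_1}^\eta\frac{\phi(s)}{\psi(s)}\,ds-\gamma(y_2)+\gamma(y_1)\ge1 .
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{diss}
\int_{\{\rho>\eta_2\}}\frac{J^2}{\psi(\rho)}\,dy\ge\Big(\int_I\frac{dy}{\psi(\rho)}\Big)^{-1}\ge2\delta .
\end{equation}

\textbf{Step II. The truncated free energy.} Define $h$ by $h(0)=0$ and $h'(s)=\int_{\eta_2}^{\max\{s,\eta_2\}}\phi/\psi\,d\sigma$, and let
\[
\mathcal F(t)=\int_\R h(\rho)\,dy-\frac12\int_\R\rho\gamma\,dy .
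\]
Since $0\le h(s)\le sh'(s)$, we have $\mathcal F\ge-\mu^2/4$ and $\mathcal F(0)\le\mu h'(L)$. For almost every $t$,
\[
\mathcal F'=-\int_\R J\,\py\big(h'(\rho)-\gamma\big)dy=-\int_{\{\rho>\eta_2\}}\frac{J^2}{\psi(\rho)}\,dy+\int_{\{\rho\le\eta_2\}}J\,\py\gamma\,dy .
\]
In the last integral we drop the term $-\psi(\rho)|\py\gamma|^2$. What remains is
\[
\int_\R\py\Phi(\min\{\rho,\eta_2\})\,\py\gamma\,dy=\int_\R\Phi(\min\{\rho,\eta_2\})(\rho-\gamma)\,dy\le\mu\Phi(\eta_2)\le\delta .
\]
By \eqref{diss}, $\mathcal F'(t)\le-\delta$ for almost every $t$ with $\|\rho(t)\|_{L^\infty}>\eta$. In view of the bounds on $\mathcal F$, this cannot hold on all of $[0,T_0]$ if $T_0=1+\delta^{-1}\big(\mu h'(L)+\mu^2/4\big)$.
\end{proof}

\section{Proof of Theorem \ref{t:blow}}\label{s:blow}

We construct a subsolution of \eqref{mass} whose slope at the origin becomes infinite. Comparison for the mass function goes back to J\"ager-Luckhaus \cite{JL}; see also \cite{WD}. For interior gradient blow-up in scalar equations, see Angenent-Fila \cite{AF}.

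\begin{proof}[Proof of Theorem \ref{t:blow}]
Suppose first that \eqref{H} fails and $\psi$ is monotone near infinity. Then $\psi$ is unbounded, hence nondecreasing on some $[s_0,\infty)$ with $s_0\ge1$. There $(s/\psi)'\le1/\psi$, so $R(s)\le R(s_0)+\int_{s_0}^sdp/\psi(p)$. By Fubini's theorem,
\[
\int_{s_0}^\infty\frac{R(s)}{s^2}\,ds\le\frac{R(s_0)}{s_0}+\int_{s_0}^\infty\frac{dp}{p\psi(p)}<\infty .
\]
So it is enough to prove the theorem under \eqref{B}.

\textbf{Step I. Choice of the parameters.} Let $b=\mu/8$ and
\[
a(p)=b+\frac4b\int_p^\infty\frac{s\phi(s)}{\psi(s)}\,ds .
\]
Fix $p_0\ge\max\{1,\mu\}$ such that $\sigma_0:=a(p_0)\le\mu/4$. Let $q:(b,\sigma_0]\to[p_0,\infty)$ be the inverse of the decreasing function $a$, and set $q=\infty$ on $[0,b]$. Put $\ell=\int_b^{\sigma_0}d\sigma/q(\sigma)>0$.

Take a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $[0,\ell/2]$ and $\Theta=\mu/2$ on $[\ell,\infty)$, and let
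\[
\Lambda=1+\sup_{y\ge0}\Big(\phi(\Theta')|\Theta''|+\frac\mu2\psi(\Theta')\Big).
\]
By \eqref{B} we can choose $\kappa_0>p_0$ such that
\[
T_1:=4\int_{\kappa_0}^\infty\frac{R(s)}{s^2}\,ds\le\frac\mu{4\Lambda}.
\]
We set $d=\min\{\ell/2,\mu/(2\kappa_0)\}$.

Let $n_{{\rm in},0}$ be as in the theorem, and suppose for contradiction that $T_*>T_1$. By uniqueness $\rho$ is even in $y$. For $y\ge0$ put $N=m-\mu/2=\int_0^y\rho\,dz$. The function $N(0,\cdot)$ is concave and equals $\mu/2$ on $[d,\infty)$, so
\begin{equation}\label{initial}
N(0,y)\ge\Theta(y),\qquad N(0,y)\ge\min\{\kappa_0y,\mu/2\}.
\end{equation}
Since $-\py\gamma=\int_0^y(\rho-\gamma)\,dz\ge N-\mu y/2$, equation \eqref{mass} gives
\begin{equation}\label{super}
\partial_tN\ge\phi(\py N)\py^2N+\psi(\py N)\Big(N-\frac{\mu y}2\Big).
\end{equation}

\textbf{Step II. The mass stays near the origin.} The function $\Theta(y)-\Lambda t-N$ is continuous on $[0,T_1]\times[0,\infty]$, and it is nonpositive for $t=0$, $y=0$ and $y=\infty$. At a positive maximum we would have
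\[
\partial_tN\le-\Lambda,\qquad\py N=\Theta',\qquad\py^2N\ge\Theta'' .
\]
But then \eqref{mass} and $|\py\gamma|\le\mu/2$ give $\partial_tN\ge1-\Lambda$, a contradiction. Hence
\begin{equation}\label{lateral}
N(t,y)\ge\frac\mu2-\Lambda T_1\ge\sigma_0\qquad\text{for }y\ge\ell,\ 0\le t\le T_1 .
\end{equation}

\textbf{Step III. The subsolution.} Let $\kappa$ solve $\kappa'=\kappa^2/(4R(\kappa))$ with $\kappa(0)=\kappa_0$. Then $\kappa(t)\to\infty$ as $t\uparrow T_1$. For $0\le t<T_1$ and $0\le\sigma\le\sigma_0$ define
\[
p(t,\sigma)=\min\{\kappa(t),q(\sigma)\}\in[p_0,\kappa(t)],\qquad Y(t,\sigma)=\int_0^\sigma\frac{d\sigma'}{p(t,\sigma')}.
\]
Note that $p=\kappa$ exactly when $\sigma\le a(\kappa)$. Therefore $Y$ is of class $C^1$, and
\[
\partial_tY=-\frac{\kappa'}{\kappa^2}\min\{\sigma,a(\kappa)\},\qquad Y(t,\sigma_0)\ge\ell .
\]
Let $W(t,\cdot)$ be the inverse of $Y(t,\cdot)$. It is of class $C^1$ in $(t,y)$ and piecewise $C^2$ in $y$. By $\py^2W$ we mean the right derivative of $\py W$.

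At $y=Y(t,\sigma)$ with $\sigma<\sigma_0$, we have $W=\sigma$ and $\py W=p$. Since $p/\psi(p)\le R(\kappa)$,
\[
\partial_tW=-p\,\partial_tY\le\frac{pW}{4R(\kappa)}\le\frac14\psi(p)W .
\]
If $\sigma<a(\kappa)$, then $\py^2W=0$. If $\sigma\ge a(\kappa)$, then $W>b$ and
\[
\phi(p)\py^2W=\frac{p\,\phi(p)}{a'(p)}=-\frac b4\psi(p)\ge-\frac14\psi(p)W .
\]
Finally, $W\ge p_0y\ge\mu y$, so $W-\mu y/2\ge W/2$. These estimates give
\begin{equation}\label{sub}
\partial_tW\le\phi(\py W)\py^2W+\psi(\py W)\Big(W-\frac{\mu y}2\Big).
\end{equation}

\textbf{Step IV. Comparison.} Fix $T<T_1$ and $\lambda>\max_{[p_0,\kappa(T)]}\psi$. Consider $Z=W-N$ on the compact set $\{0\le t\le T,\ 0\le y\le Y(t,\sigma_0)\}$. Since $W(0,y)\le\min\{\kappa_0y,\sigma_0\}$, we have $Z\le0$ for $t=0$ by \eqref{initial}. Also $Z=0$ for $y=0$, and $Z\le0$ for $y=Y(t,\sigma_0)$ by \eqref{lateral}. At a positive maximum of $e^{-\lambda t}Z$ we would therefore have $\py N=\py W=p$ and $\py^2W\le\py^2N$. Then \eqref{super} and \eqref{sub} give
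\[
\lambda Z\le\partial_tZ\le\psi(p)Z,
\]
which is impossible. Hence $N\ge W$, and so $\rho(t,0)\ge\kappa(t)$ for $0<t<T_1$. This contradicts the boundedness of $\rho$ on $[0,T_1]$. Thus $T_*\le T_1$. The last assertion of the theorem follows from Remark \ref{r:1D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), $\psi$ is monotone near infinity, and \eqref{H} means that $\alpha-\beta\le1$ or $\alpha\le-1$. In (ii), we have $s\phi/\psi=1-sQ'/Q>0$. If the integral of this function diverges, then \eqref{H} holds. If it converges, then so does the integral of $\phi/\psi=(\log(s/Q))'$. In that case $s/Q$ is bounded on $[1,\infty)$. Hence $s/\psi=1/Q$ is bounded there, and \eqref{B} holds. Now apply Theorems \ref{t:main} and \ref{t:blow}.
\end{proof}

\begin{remark}\label{r:dips}
There is a non-monotone $\psi$ for which \eqref{H} fails and yet all solutions are global. Take $\phi=1$ and $\psi_0=s(1+s)^2$. For integers $j\ge2$ let $\tau_j=\int_{j+1}^{j+2}ds/(s\psi_0)\le1$. The proof of Lemma \ref{l:DG} uses only an upper bound for $\psi$, so one number $\eps_j=\eps(j+2,1,\tau_j)$ serves for all $\psi\le\psi_0$. We lower $\psi_0$ near each $j$ to get a smooth $\psi$ with $0<\psi(j)\le\eps_j/(2j^2)$, using neighbourhoods so small that \eqref{H} still fails.

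Testing with approximations of ${\bf 1}_{\{n>j\}}$ gives
\[
\frac d{dt}\|(n-j)_+\|_{L^1}\le\psi(j)\int_{\{n>j\}}(n-c)\le M\psi(j).
\]
Let $j\ge\max\{M,\|\nin\|_{L^\infty}\}$. Then $\|(n(t)-j)_+\|_{L^2}^2\le\eps_j$ as long as $t\le j$ and $n\le j+2$. The induction in Step III of the proof of Proposition \ref{p:avg}, with $K=j$ and time step $\tau_j$, gives $T_A>j-1$. Since $j$ is arbitrary, $T_A=\infty$ for every $A\ge0$.
\end{remark}

\appendix
\section{Proof of Proposition \ref{p:local}}

In this appendix constants may depend on $A$. It suffices to construct a solution with $n\le K$ on $[0,T]$, where $T=\mathcal T(L,K)$ and $\nin\le L$, and to prove conservation of mass and uniqueness. The other assertions follow by restarting the solution.

\textbf{Step I. The velocity for a given force.} Let $f\in L^2L^2$, and let $\mathbb P$ be the Leray projection. The velocity equation with force $fe_2$ can be written as
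\[
D_tv-\Delta v=-Av_2e_1+2A\nabla\Delta^{-1}\px v_2+\mathbb P(fe_2-v\cdot\nabla v).
\]
This form implies $(D_t-\Delta)\nabla\cdot v=0$, so it preserves incompressibility. By the Fourier transform, $D_t-\Delta$ is solvable in $X=C([0,\tau];H^1)\cap L^2(0,\tau;H^2)$ for $H^1$ data and $L^2L^2$ sources. Moreover $\|v\cdot\nabla\tilde v\|_{L^2L^2}\le C\tau^{1/4}\|v\|_X\|\tilde v\|_X$. So a contraction argument gives a unique local solution $v[f]$. The estimates
\[
\frac d{dt}\|v\|_{L^2}^2\le(A+1)\|v\|_{L^2}^2+\|f\|_{L^2}^2,\qquad\frac d{dt}\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2\le\|f\|_{L^2}^2
\]
extend it to $[0,T]$. They bound $v$ in $L^\infty H^1\cap L^2H^2$, and hence $D_tv$ in $L^2L^2$, in terms of $\|f\|_{L^2L^2}$.

\textbf{Step II. A truncated problem.} Replace $\phi(s)$ and $\psi(s)$ by $\phi(\min\{s_+,K\})$ and $\psi(\min\{s_+,K\})$ for $s\in\R$. For $f\in\mathcal W$, consider the linear problem
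\[
D_tn+\nabla\cdot(v[f]n)=\nabla\cdot\big(\phi(f)\nabla n-\psi(f)\nabla(1-\Delta)^{-1}n\big),\qquad n(0)=\nin .
\]
In the sheared coordinates, its bilinear form is bounded on $H^1$ and satisfies G\aa rding's inequality. By Lions' theorem \cite[Chapter 3]{LM}, it has a unique solution $n=Sf\in\mathcal W$. Testing with $n$ gives $\|n\|_{L^2H^1}\le B_1$, with $B_1$ independent of $f$. If $\|f\|_{L^2H^1}\le B_1$, then Step I and the equation give $\|D_tn\|_{L^2H^{-1}}\le B_2$. These two bounds define a convex subset of $\mathcal W$ which is compact and metrizable in the weak topology, and $S$ maps it into itself.

If $f_j\rightharpoonup f$ in this set, then along a subsequence $f_j$, $v[f_j]$ and $Sf_j$ converge in $L^2_{\rm loc}$ and almost everywhere. We can pass to the limit in the equations, and uniqueness identifies the last two limits as $v[f]$ and $Sf$. So $S$ is weakly continuous, and the Schauder-Tychonoff theorem provides a fixed point $n$.

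\textbf{Step III. Bounds and mass.} The truncated $\psi$ vanishes on $(-\infty,0]$, so testing with $\min\{n,0\}$ gives $n\ge0$. Hence $c\ge0$. Let $\kappa'=\kappa\psi(\kappa)$ with $\kappa(0)=L$, so that $\kappa\le K$ on $[0,T]$. Testing with $w=(n-\kappa(t))_+$ gives
\begin{align*}
\frac12\frac d{dt}\|w\|_{L^2}^2&+\kappa'\int w+\phi_*\|\nabla w\|_{L^2}^2
\le\int\big(\psi(n)-\psi(\kappa)\big)\nabla c\cdot\nabla w+\psi(\kappa)\int(n-c)w\\
&\le C\|\nabla c\|_{L^4}\|w\|_{L^4}\|\nabla w\|_{L^2}+\psi(\kappa)\|w\|_{L^2}^2+\kappa\psi(\kappa)\int w .
\end{align*}
The terms with $\int w$ cancel. Since $\nabla c\in L^\infty L^4$ and $\|w\|_{L^4}^2\le C\|w\|_{L^2}\|w\|_{H^1}$, we obtain $\frac d{dt}\|w\|_{L^2}^2\le C\|w\|_{L^2}^2$. Thus $n\le\kappa\le K$, and $(n,v[n])$ solves \eqref{main}.

Next, test the density equation with $\chi(y/r)$, where $\chi$ is an even smooth cut-off, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. The flux $\phi(n)\nabla n-\psi(n)\nabla c-vn$ lies in $L^2L^2$, and $\|\py[\chi(y/r)]\|_{L^2}=Cr^{-1/2}$. Letting $r\to\infty$, we get $\|n(t)\|_{L^1}=M$.

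\textbf{Step IV. Uniqueness.} Let $(n,v)$ and $(\tilde n,\tilde v)$ be solutions with the same data, and put $w=n-\tilde n$, $\zeta=c-\tilde c$ and $z=v-\tilde v$. We apply \eqref{mult} to $w$ with $\mathcal M=(1+k^2+\xi^2)^{-1}$, for which $|k\partial_\xi\mathcal M|\le\mathcal M$. This gives
\begin{align*}
\frac12\frac d{dt}\|\zeta\|_{H^1}^2\le{}&A\|\zeta\|_{H^1}^2+\int\big(\Phi(n)-\Phi(\tilde n)\big)(\zeta-w)\\
&+\int\big((\psi(n)-\psi(\tilde n))\nabla c+\psi(\tilde n)\nabla\zeta+vw+z\tilde n\big)\cdot\nabla\zeta\\
\le{}&-\frac{\phi_*}2\|w\|_{L^2}^2+C(1+\|v\|_{L^\infty}^2)\|\zeta\|_{H^1}^2+C\|z\|_{L^2}^2 .
\end{align*}
The velocity equations give
\[
\frac12\frac d{dt}\|z\|_{L^2}^2+\|\nabla z\|_{L^2}^2\le A\|z\|_{L^2}^2+\|v\|_{L^\infty}\|z\|_{L^2}\|\nabla z\|_{L^2}+\|w\|_{L^2}\|z\|_{L^2}.
\]
We add the two inequalities. Since $v\in L^2L^\infty$, Young's inequality and Gronwall's lemma yield $\zeta=0$ and $z=0$. \qed

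\end{document}
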